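\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\etal}{{\em et al.}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}
\title{Genuine tripartite entanglement from intracavity downconversion and sum-frequency generation at all pump strengths and any nonzero efficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A singly pumped cavity which combines downconversion with sum-frequency generation emits three converted beams. Their entanglement has been predicted using linearised theory, while phase diffusion has been regarded as an obstacle to operation above threshold. In this work we treat the four quantised modes without linearisation and prove that the three beams are genuinely tripartite entangled in the steady state for all nonzero pump strengths, nonlinearities and damping rates, all detunings, and any nonzero detection efficiencies. At sufficiently high efficiency we prove that they also exhibit genuine tripartite Einstein-Podolsky-Rosen steering, again for all parameters. No locking of the diffusing phase is needed. We then use a linearised analysis to quantify the correlations of the bright beams. For equal damping rates and a suitable ratio of the nonlinearities, a number-phase measurement detects genuine entanglement throughout the oscillating regime at an efficiency of $78\%$, and genuine steering at $95\%$.
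\end{abstract}

\pacs{42.50.Dv,42.65.Lm,03.65.Ud,03.67.Mn}

\maketitle

\section{Introduction}
\label{sec:intro}

Entanglement between light beams of different colours allows quantum systems with different resonance frequencies to be linked. Nonlinear cavities can generate it directly. Bright tripartite entanglement has been predicted for concurrent nonlinearities~\cite{Bradley} and observed between the pump, signal and idler of an optical parametric oscillator (OPO)~\cite{Coelho}. The usual tests are those of van Loock and Furusawa~\cite{vLF}, which exclude separability across each bipartition in turn. It has since been stressed~\cite{Shalm,TehReid} that \emph{genuine} tripartite entanglement is a stronger property, as mixtures of states separable across different bipartitions must also be excluded. The same distinction applies to Einstein-Podolsky-Rosen (EPR) steering~\cite{HeReid,TehSteer}.

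Here we consider downconversion followed by sum-frequency generation with the same pump, a combination which goes back to Smithers and Lu~\cite{Smithers} and was studied in a singly pumped cavity by Yu \etal~\cite{Yu}. Pennarun, Bradley and Olsen~\cite{PBO} quantised the pump and found the oscillation threshold. For selected parameters with no oscillation, their linearised spectra violate van Loock-Furusawa inequalities. Above threshold their truncated Wigner calculation registered no steady-state entanglement, and they concluded that phase diffusion would have to be overcome before the system could supply bright entangled beams. Later work has addressed steering in this and related cascades through quadrature covariances~\cite{Liu,Li}. Wang, Chesi and Clerk~\cite{Wang} solved an optomechanical model which is equivalent to the undepleted pump equations, and showed that its lossless zero-frequency output is a pure, genuinely tripartite entangled Gaussian state. Beyond linearisation, the critical region of the ordinary OPO has been treated by asymptotic and numerical methods~\cite{Dechoum}, and moment inequalities have been applied to undamped three-mode interactions~\cite{Agusti,Hillery}. We know of no exact entanglement result for the pumped and damped cascade.

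In this paper we show that the output of the full nonlinear model is always genuinely tripartite entangled, and that no loss short of total absorption removes this property. The result includes the critical point, the oscillating regime, and nonlinearities too strong for a mean-field description. We prove genuine tripartite steering over the same parameter range when the efficiency is high enough. The inequalities we use are adaptations of known ones. What is new is the proof that they are violated, which rests on an exact short-time limit of the output correlations and does not require the steady state to be found. We end with closed expressions for the efficiency needed to observe the entanglement of the bright beams.

\section{Hamiltonian and equations of motion}
\label{sec:Ham}

We use the model of Ref.~\cite{PBO}, with detunings $\Delta_j$ added. The pump mode is $b\equiv a_0$, the downconverted modes are $a_1$ and $a_3$, and the sum-frequency mode is $a_2$. With $\hbar=1$ and $n_j=a_j^\dag a_j$, the Hamiltonian is
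\begin{equation}
H=\sum_{j=0}^{3}\Delta_jn_j+i\epsilon(b^\dag-b)
+i\chi_1(ba_1^\dag a_3^\dag-b^\dag a_1a_3)
+i\chi_2(ba_3a_2^\dag-b^\dag a_3^\dag a_2).
\label{eq:H}
\end{equation}
Markovian reservoirs at zero temperature lead to the master equation
\begin{equation}
\frac{d\rho}{dt}=\cL\rho=G\rho+\rho G^\dag+\sum_{j=0}^{3}2\gamma_ja_j\rho a_j^\dag,
\qquad G=-iH-\sum_{j=0}^{3}\gamma_jn_j.
\label{eq:master}
\end{equation}
Throughout, $\epsilon$, $\chi_1$, $\chi_2$ and the $\gamma_j$ are arbitrary positive numbers, and the $\Delta_j$ are arbitrary real numbers. Writing $\Gamma_j=\gamma_j+i\Delta_j$, the drift operators are
\begin{eqnarray}
{[a_1,G]}&=&-\Gamma_1a_1+\chi_1a_3^\dag b,\nonumber\\
{[a_2,G]}&=&-\Gamma_2a_2+\chi_2a_3b,\nonumber\\
{[a_3,G]}&=&-\Gamma_3a_3+\chi_1a_1^\dag b-\chi_2b^\dag a_2,\nonumber\\
{[b,G]}&=&\epsilon-\Gamma_0b-\chi_1a_1a_3-\chi_2a_3^\dag a_2.
\label{eq:drift}
\end{eqnarray}

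Let $p$ be a polynomial in the eight variables $x=(\alpha_j,\alpha_j^+,\beta,\beta^+)$, and let $:\!p\!:$ be the corresponding normally ordered operator. The adjoint of Eq.~(\ref{eq:master}) acts as $\cL^\dag(:\!p\!:)=\;:\!\cD p\!:$, where
\begin{equation}
\cD=\sum_{j=1}^{3}F_j\frac{\partial}{\partial\alpha_j}+F_0\frac{\partial}{\partial\beta}
+\chi_1\beta\frac{\partial^2}{\partial\alpha_1\partial\alpha_3}
-\chi_2\alpha_2\frac{\partial^2}{\partial\alpha_3\partial\beta}+\mathrm{c.t.}
\label{eq:D}
\end{equation}
The $F_j$ are the right-hand sides of Eq.~(\ref{eq:drift}) written in these variables, so that $F_2=\chi_2\alpha_3\beta-\Gamma_2\alpha_2$. The conjugate terms, c.t., are obtained by exchanging crossed and uncrossed variables and conjugating the coefficients. The operator $\cD$ is the adjoint of the positive-P Fokker-Planck operator~\cite{PlusP}. (The coefficient $\alpha_2$ in its last term appears as $\alpha_2^\ast$ in Ref.~\cite{PBO}.) We use $\cD$ only as an identity on polynomials, so that boundary terms and unstable trajectories play no part.

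The output fields are $a_j^{out}=\sqrt{2\gamma_j}\,a_j-a_j^{in}$. Internal loss and imperfect detection are described by a beamsplitter of transmission $\eta_j$ in beam $j$, and we call the detected field $d_j(t)$. The pump output is discarded. Normally ordered moments of the $d_j/\sqrt{2\gamma_j\eta_j}$ equal the time- and normally ordered intracavity correlations~\cite{GC}. For $0\leq t_1\leq\dots\leq t_n$, the regression theorem gives these as
\begin{equation}
\Tr\left[\cJ_{x_n}e^{\cL(t_n-t_{n-1})}\cdots\cJ_{x_2}e^{\cL(t_2-t_1)}\cJ_{x_1}e^{\cL t_1}\rho\right],
\label{eq:regression}
\end{equation}
where $\cJ_{\alpha_j}\varrho=a_j\varrho$ and $\cJ_{\alpha_j^+}\varrho=\varrho a_j^\dag$.

\section{Exact fluctuation analysis}
\label{sec:exact}

We need three properties of the system. The first is that its moments are finite, the second is that one particular pump moment never vanishes, and the third relates this moment to the converted output fields.

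\subsection{Steady states}
\label{subsec:steady}

The operator $K=2n_0+n_1+3n_2+n_3\equiv\sum_jk_jn_j$ commutes with every term of $H$ except the pumping. For a positive integer $m$, with $R=(K+2)^m-K^m$, we therefore have
\begin{equation}
\cL^\dag K^m=\sum_j2\gamma_jn_j\left[(K-k_j)^m-K^m\right]+\epsilon(b^\dag R+Rb).
\end{equation}
Since $K\geq k_j$ whenever $n_j\geq1$, the sum is at most $-2\gamma_{min}K^m$. The Cauchy-Schwarz and H\"older inequalities bound the mean of the last term by a constant times $\av{(K+1)^m}^{1-1/(2m)}$. There are thus constants $c_m$ such that
\begin{equation}
\frac{d}{dt}\av{K^m}\leq-\gamma_{min}\av{K^m}+c_m.
\label{eq:moments}
\end{equation}
A cutoff on $K$ alters only the pumping term and leaves these bounds unchanged, so that they justify removing the cutoff. Ref.~\cite{Gondolf} gives a general account of this type of estimate.

The spectral subspaces $K\leq\mathrm{const.}$ are finite dimensional. Hence the time averages of the state which evolves from the vacuum have a limit point, and this is stationary with all moments finite. By a steady state we will mean any stationary $\rho$ with finite moments. We will not need uniqueness.

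Eq.~(\ref{eq:moments}) also shows that $e^{\cL t}$ is bounded in each of the norms $\|(K+1)^m\varrho(K+1)^m\|_1$. This is immediate for positive $\varrho$, and follows in general on splitting $(K+1)^m\varrho(K+1)^m$ into four positive parts. As $\cL$ and the $\cJ_x$ only multiply by polynomials, Eq.~(\ref{eq:regression}) has bounded derivatives of every order in the time differences. Taylor's theorem may therefore be applied to it to any order.

\subsection{Two-photon occupation of the pump mode}
\label{subsec:pump}

We now show that every steady state satisfies
\begin{equation}
\av{b^{\dag2}b^2}>0,
\label{eq:positive}
\end{equation}
so that the nonlinearities can never produce a perfect photon blockade of the pump.

Let $\cI$ be the set of polynomials $O$ in the mode operators for which $O\rho=0$. It is closed under addition and under multiplication from the left. For $O\in\cI$, stationarity gives
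\begin{equation}
0=O(\cL\rho)O^\dag=\sum_j2\gamma_j(Oa_j)\rho(Oa_j)^\dag.
\end{equation}
Each term is positive, so that $Oa_j\in\cI$. The equation $O\cL\rho=0$ then reduces to $OG\rho=0$. It follows that $\cI$ is closed under commutation with any polynomial in $G$ and the $a_j$, and in particular with
\begin{equation}
C=[a_3,G]+\Gamma_3a_3=\chi_1a_1^\dag b-\chi_2b^\dag a_2.
\end{equation}

Suppose that Eq.~(\ref{eq:positive}) fails, so that $b^2\in\cI$. We set $X=\epsilon-\chi_1a_1a_3$ and find in succession
\begin{align}
[b^2,C]&=-2\chi_2ba_2&&\Rightarrow\quad ba_2\in\cI,\nonumber\\
[b^2,G]&=2bX-2\Gamma_0b^2-2\chi_2a_3^\dag ba_2&&\Rightarrow\quad bX\in\cI,\nonumber\\
[bX,C]&=-\chi_2a_2X-\chi_1^2a_3b^2&&\Rightarrow\quad a_2X\in\cI.
\end{align}
The next commutator is
\begin{eqnarray}
[bX,G]&=&X^2-\Gamma_0bX-\chi_2a_3^\dag a_2X+(\Gamma_1+\Gamma_3)(\epsilon b-bX)\nonumber\\
&&-\chi_1^2(n_1+n_3+1)b^2+\chi_1\chi_2(1+b^\dag b)a_1a_2.
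\end{eqnarray}
Removing the terms already known to lie in $\cI$ leaves
$Y=X^2+(\Gamma_1+\Gamma_3)\epsilon b+\chi_1\chi_2a_1a_2\in\cI$. One more commutator gives
\begin{equation}
[Y,C]=-2\chi_1^2a_3bX+\chi_1^2\chi_2ba_2-(\Gamma_1+\Gamma_3)\epsilon\chi_2a_2,
\end{equation}
and hence $a_2\in\cI$.

From $[a_2,G]$ we now obtain $a_3b\in\cI$, so that $\epsilon b=bX+\chi_1a_1a_3b\in\cI$. From $[b,G]$ we then obtain $X\in\cI$. Finally, stationarity of $\av{n_1}$ requires $\gamma_1\av{n_1}=\chi_1\mathrm{Re}\av{a_1^\dag a_3^\dag b}=0$, so that $a_1\in\cI$. This puts the constant $\epsilon=X+\chi_1a_3a_1$ in $\cI$, which is impossible because $\rho\neq0$. Eq.~(\ref{eq:positive}) is therefore proved.

\subsection{Short-time output correlations}
\label{subsec:short}

We select one temporal mode from each beam, within a window of duration $\delta$. Let $g(s)=\sqrt{630}\,s^2(1-s)^2$, so that $g$ and $g'$ vanish at $s=0$ and $s=1$, and $\int_0^1g^2ds=1$. We define
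\begin{eqnarray}
\zeta_j&=&-\frac{\delta^{-1/2}}{\sqrt{2\gamma_j\eta_j}}\int_0^1g'(s)\,d_j(\delta s)\,ds\qquad(j=1,3),\nonumber\\
\zeta_2&=&\frac{\delta^{-3/2}}{\sqrt{2\gamma_2\eta_2}}\int_0^1g''(s)\,d_2(\delta s)\,ds.
\label{eq:zeta}
\end{eqnarray}
Each $\zeta_j$ is a positive multiple of an annihilation operator $A_j$ with $[A_j,A_j^\dag]=1$. The mode functions integrate to zero and so reject the carriers, whatever their phases.

We will show that every normally ordered moment of the $\zeta_j$ has a finite limit as $\delta\to0$. Coefficient by coefficient in the formal variables $\lambda_j$ and $\lambda_j^+$, these limits are given by
\begin{equation}
\lim_{\delta\to0}\Big\langle:\exp\sum_{j=1}^3(\lambda_j\zeta_j+\lambda_j^+\zeta_j^\dag):\Big\rangle
=\big\langle:e^{B+B^+}:\big\rangle,
\label{eq:limit}
\end{equation}
where the right-hand side is an equal-time intracavity average, $B^+$ is the conjugate term of $B$, and
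\begin{equation}
B=(\lambda_3+\chi_2\beta\lambda_2)(\chi_1\beta\lambda_1-\chi_2^2\alpha_2\alpha_3\lambda_2).
\label{eq:B}
\end{equation}

Any given moment is a fixed power of $\delta$ times a finite sum of time-ordered integrals of Eq.~(\ref{eq:regression}). By Sec.~\ref{subsec:steady} it has an asymptotic expansion to all orders in $\delta$, found by expanding the propagators. In the adjoint picture $\cL$ becomes $\cD$, while $\cJ_x$ becomes multiplication by $x$. The expansions of all the moments are therefore generated by $\av{:\!Z(0)\!:}$, where $Z(s)$ is the iterated solution of
\begin{eqnarray}
-\partial_sZ&=&(\delta\,\cD+y)Z,\qquad Z(1)=1,\nonumber\\
y&=&-\delta^{-1/2}g'(\lambda_1\alpha_1+\lambda_3\alpha_3)+\delta^{-3/2}g''\lambda_2\alpha_2+\mathrm{c.t.}
\label{eq:Z}
\end{eqnarray}
At each order in the $\lambda$'s and in $\delta$ the solution is a polynomial in $x$, so that the following steps are purely algebraic.

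We remove the negative powers of $\delta$ by writing $Z=e^{\Xi}\tilde Z$, with
\begin{equation}
\Xi=\delta^{-1/2}g\,\ell-\delta^{-3/2}g'\lambda_2\alpha_2+\mathrm{c.t.},
\qquad \ell=\lambda_1\alpha_1+\lambda_3\alpha_3+\lambda_2F_2.
\end{equation}
As $\Xi$ vanishes at both ends of the window, $\tilde Z(1)=1$ and $\tilde Z(0)=Z(0)$. The generator in Eq.~(\ref{eq:Z}) becomes $\partial_s\Xi+y+\delta\,e^{-\Xi}\cD e^{\Xi}$. Its multiplicative terms linear in the $\lambda$'s are
\begin{eqnarray}
\partial_s\Xi+y&=&\delta^{-1/2}g'\lambda_2F_2+\mathrm{c.t.},\nonumber\\
\delta\,\cD\Xi&=&-\delta^{-1/2}g'\lambda_2F_2+\delta^{1/2}g\,\cD\ell+\mathrm{c.t.},
\end{eqnarray}
and the singular parts cancel.

The second derivatives in Eq.~(\ref{eq:D}) do not act on $\alpha_2$ or $\alpha_2^+$, so they see only the part of $\Xi$ of order $\delta^{-1/2}$. Terms in which one derivative acts on $\Xi$ and the other on $\tilde Z$ are therefore of order $\delta^{1/2}$. The terms quadratic in $\Xi$ are
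\begin{equation}
g^2\left(\chi_1\beta\frac{\partial\ell}{\partial\alpha_1}\frac{\partial\ell}{\partial\alpha_3}
-\chi_2\alpha_2\frac{\partial\ell}{\partial\alpha_3}\frac{\partial\ell}{\partial\beta}\right)+\mathrm{c.t.}=g^2(B+B^+).
\end{equation}
We are left with $-\partial_s\tilde Z=[g^2(B+B^+)+O(\delta^{1/2})]\tilde Z$. Its solution contains no negative powers of $\delta$, and its zeroth-order term at $s=0$ is $e^{B+B^+}$. This proves Eq.~(\ref{eq:limit}).

\section{Detection of genuine tripartite entanglement and steering}
\label{sec:criteria}

A state is biseparable if it is a mixture of pure states, each of which factorises across one of the bipartitions $1|23$, $2|13$ and $3|12$. Otherwise it is genuinely tripartite entangled. For steering we use Definition~1 of Teh \etal~\cite{TehSteer}. In the models to be excluded, a hidden variable selects a bipartition and one of its sides. Conditioned on this variable, the outcomes on the two sides are independent, those on the selected side arise from a quantum state, and the others are unrestricted. Failure of all such models is genuine tripartite steering.

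\subsection{A moment inequality unaffected by loss}

Our first test uses the Cauchy-Schwarz method of Refs.~\cite{HZ,GS,Wolk}. Let $L=L_1L_2L_3$ and $R=R_1R_2R_3$ be products of local operators, and let $|\psi\rangle$ factorise between beam $k$ and the remaining pair $r$. Applying the Cauchy-Schwarz inequality to each factor and regrouping gives
\begin{equation}
|\av{L^\dag R}|\leq\|L_k\psi\|\,\|R_k\psi\|\,\|L_r\psi\|\,\|R_r\psi\|=\|L_kR_r\psi\|\,\|R_kL_r\psi\|.
\end{equation}
For a biseparable state we sum this over the components with a given $k$, apply the Cauchy-Schwarz inequality to the sum, and extend the two resulting positive sums to all components. We then add the contributions of the three bipartitions.

We choose $L=A_1^2A_3^2$ and $R=A_1A_2$. In terms of the factorial moments $M_{pqr}=\av{A_1^{\dag p}A_2^{\dag q}A_3^{\dag r}A_1^pA_2^qA_3^r}$, every biseparable state obeys
\begin{equation}
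|\av{A_1^{\dag2}A_3^{\dag2}A_1A_2}|\leq\sqrt{M_{210}M_{102}}+\sqrt{M_{100}M_{212}}+\sqrt{M_{200}M_{112}}.
\label{eq:CS}
\end{equation}
Every term is normally ordered and has degrees $3$, $1$ and $2$ in the amplitudes of beams $1$, $2$ and $3$. The ratio of the two sides is therefore independent of the $\eta_j$, and may be evaluated with $\zeta_j$ in place of $A_j$.

\subsection{Number-phase inequalities}

Our second test extends the bipartite number-phase criteria of Fadel \etal~\cite{Fadel}. Each observer has two settings. The first is a weighted photon count, $N_j=\int f(t)d_j^\dag(t)d_j(t)\,dt$, from which we form
\begin{equation}
Q=N_1-N_2-N_3.
\end{equation}
The second has an outcome $u_j$ on the unit circle, whose first-moment operator $U_j$ satisfies $[U_j,N_j]=m_jU_j$. The $m_j$ are nonzero integers with $m_1=m_2+m_3$. Any operator with $\|U_j\|\leq1$ is the first moment of a measurement on the circle, as may be seen by dilating it to a unitary. We define the visibility $\cV=|\av{u_1u_2u_3}|$. It is unchanged when the phases of the beams shift by $(-\theta,\theta,\theta)$, which is the direction in which they diffuse.

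On either side of any bipartition, let $U$ be the product of the $U_j$ and let $N$ be that side's part of $Q$. Then $[U,N]=mU$ with $|m|\geq1$. Writing $m\av U=\av{[U-\av U,N-\av N]}$ and using $\|U\|\leq1$, we obtain the usual number-phase relation~\cite{Holevo},
\begin{equation}
|\av U|^2\leq4V(N)\left(1-|\av U|^2\right),
\end{equation}
where $V$ denotes the variance. Equivalently, $|\av U|\leq h(V(N))$, where $h(v)=\sqrt{4v/(1+4v)}$ is increasing and concave.

For a fixed value of the hidden variable, the variances $v$ and $v'$ of the two sides add and their mean phase factors multiply. With one quantum side the visibility is thus at most $h(v+v')$. With two it is at most $h(v)h(v')\leq h^2((v+v')/2)$. Both bounds are increasing and concave in $v+v'$, and the variance of a mixture is at least the mean of the component variances. We conclude that
\begin{eqnarray}
\cV&\leq&\frac{2V(Q)}{1+2V(Q)}\qquad\mbox{for biseparable states},\label{eq:NPent}\\
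\cV^2&\leq&\frac{4V(Q)}{1+4V(Q)}\qquad\mbox{without genuine tripartite steering}.\label{eq:NPsteer}
\end{eqnarray}

\section{Results at arbitrary pumping}
\label{sec:results}

\subsection{Entanglement}

By Eq.~(\ref{eq:limit}), the limit of a moment is found by replacing $\zeta_1^p\zeta_2^q\zeta_3^r$ with the polynomial
$W_{pqr}=\partial_{\lambda_1}^p\partial_{\lambda_2}^q\partial_{\lambda_3}^re^B|_{\lambda=0}$, and the creation operators with the corresponding conjugate polynomial. Since $B$ is quadratic in the $\lambda_j$ and has no term in $\lambda_1^2$, we have
\begin{eqnarray}
&&W_{100}=W_{210}=W_{102}=W_{212}=W_{200}=0,\nonumber\\
&&W_{110}=\chi_1\chi_2\beta^2,\qquad W_{202}=2\chi_1^2\beta^2.
\end{eqnarray}
We now evaluate Eq.~(\ref{eq:CS}) with the $\zeta_j$. The moment $M_{112}$ stays finite and the other five factorial moments tend to zero, so that the right-hand side vanishes as $\delta\to0$. For the left-hand side, Eq.~(\ref{eq:positive}) gives
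\begin{equation}
\lim_{\delta\to0}\av{\zeta_1^{\dag2}\zeta_3^{\dag2}\zeta_1\zeta_2}=2\chi_1^3\chi_2\av{b^{\dag2}b^2}>0.
\label{eq:main}
\end{equation}
This establishes our main result.

\emph{For all positive $\epsilon$, $\chi_1$, $\chi_2$ and $\gamma_j$, all detunings, and every steady state, there is a $\delta_0>0$ such that the modes $A_1$, $A_2$ and $A_3$ violate Eq.~(\ref{eq:CS}) for all $0<\delta<\delta_0$ and all efficiencies $0<\eta_j\leq1$. The three detected beams are therefore genuinely tripartite entangled.}

The physical content of Eq.~(\ref{eq:main}) is an interference between two ways of converting two pump photons. They may produce two pairs in beams 1 and 3, or one pair whose photon in beam 3 is then upconverted to beam 2. To leading order in a short window, both processes act on the cavity through the same operator, $b^2$. The cavity therefore retains no record of which occurred, however noisy or depleted the pump may be.

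\subsection{Steering}

We first take $\eta_j=1$ and fix a $\delta<\delta_0$. Let $\Pi_j$ project onto $A_j^\dag A_j\leq n_{max}$, and choose
\begin{equation}
U_1\propto\Pi_1A_1^\dag A_1^2\Pi_1,\qquad U_2\propto\Pi_2A_2^\dag\Pi_2,\qquad U_3\propto\Pi_3A_3^2\Pi_3,
\end{equation}
each scaled to unit norm. If $f=1$ on $[0,\delta]$, these have $(m_1,m_2,m_3)=(1,-1,2)$. Before the scaling, the mean of their product tends to $\av{A_1^{\dag2}A_3^{\dag2}A_1A_2}^\ast\neq0$ as $n_{max}\to\infty$. For a sufficiently large $n_{max}$ we thus have a visibility $\cV>0$ which does not depend on $f$.

It remains to make $V(Q)$ small, for which we use the conservation argument familiar from twin beams~\cite{Graham,Reynaud}. The operator $q=n_1-n_2-n_3$ commutes with $H$, and the quantum Langevin equations give
\begin{equation}
\frac{dn_j}{dt}=i[H,n_j]+a_j^{in\dag}a_j^{in}-a_j^{out\dag}a_j^{out}.
\end{equation}
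For smooth $f$ of compact support it follows that $Q=Q^{in}+\int f'(t)q(t)\,dt$, where $Q^{in}$ annihilates the input vacuum.

The stationary correlation $\av{q(t)q(0)}$ is continuous and positive definite, so it is the Fourier transform of a positive measure $\mu$ of finite mass $\av{q^2}$. We take $f(t)=f_0(t/T)$, with $f_0=1$ on $[0,1]$ and $T>\delta$. Then
\begin{equation}
V(Q)\leq\av{Q^2}=\int\left|\int f_0'(s)e^{i\omega Ts}ds\right|^2d\mu(\omega).
\end{equation}
The integrand is uniformly bounded. It vanishes at $\omega=0$, and tends to zero at every other $\omega$ as $T\to\infty$. By dominated convergence $V(Q)\to0$, so that Eq.~(\ref{eq:NPsteer}) is violated at a finite $T$. With the measurements fixed, $\cV$ and $V(Q)$ are continuous in the $\eta_j$, which gives our second result.

\emph{For all parameters as above and every steady state, there is an $\eta_c<1$ such that the three beams exhibit genuine tripartite steering whenever all $\eta_j>\eta_c$.}

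\section{Spectral results in the oscillating regime}
\label{sec:bright}

The preceding results give no values for $\delta_0$ or $\eta_c$, and the coincidences in Eq.~(\ref{eq:CS}) become rare in short windows. To show that the correlations above threshold are also of a useful size, we now evaluate Eqs.~(\ref{eq:NPent}) and~(\ref{eq:NPsteer}) for the bright carriers. In this section only, we work to leading order in the inverse photon number, and set $\Delta_j=0$ and $\eta_j=\eta$. Following the treatment of the OPO by Reid and Drummond~\cite{ReidDrummond}, we linearise in amplitude and phase variables, for which the zero eigenvalue noted in Ref.~\cite{PBO} presents no difficulty.

\subsection{Classical solutions and stability}

We define $\kappa=\chi_2^2\gamma_1/(\chi_1^2\gamma_2)$. For $\kappa<1$ and $\sigma=\epsilon/\epsilon_c>1$, where $\epsilon_c=(\gamma_0/\chi_1)\sqrt{\gamma_1\gamma_3/(1-\kappa)}$, Ref.~\cite{PBO} gives an oscillating solution. Its fluxes $J_j=2\gamma_j|\alpha_j|^2$ and $J_0=2\gamma_0|\beta|^2$ obey
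\begin{equation}
J_2=\kappa J_1,\qquad J_3=(1-\kappa)J_1,\qquad(\sigma-1)J_0=(1+\kappa)J_1.
\end{equation}

Let $r_j$ be the relative amplitude fluctuations and $\theta_j$ the phases. The drift of the amplitudes follows from Eq.~(\ref{eq:drift}) as
\begin{eqnarray}
\dot r_j&=&\gamma_j(r_0+r_3-r_j)\qquad(j=1,2),\nonumber\\
\dot r_3&=&\gamma_3\left(r_0-r_3+\frac{r_1-\kappa r_2}{1-\kappa}\right),\nonumber\\
\dot r_0&=&-\gamma_0r_0-\gamma_0(\sigma-1)\left(r_3+\frac{r_1+\kappa r_2}{1+\kappa}\right).
\label{eq:amp}
\end{eqnarray}
With $\psi_1=\theta_1+\theta_3-\theta_0$ and $\psi_2=\theta_2-\theta_3-\theta_0$, the Langevin equations for the phases are
\begin{eqnarray}
\dot\theta_j&=&\gamma_j(2\xi_j-\psi_j)\qquad(j=1,2),\nonumber\\
\dot\theta_3&=&\gamma_3\left(2\xi_3-\frac{\psi_1+\kappa\psi_2}{1-\kappa}\right),\nonumber\\
\dot\theta_0&=&\gamma_0\left(2\xi_0-\sigma\theta_0-(\sigma-1)\frac{\psi_1+\kappa\psi_2}{1+\kappa}\right).
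\label{eq:phase}
\end{eqnarray}
The input vacuum noises $\xi_j$ are independent and white, with spectral densities $1/(4J_j)$. The output phases are $\Theta_j=\theta_j-\xi_j$.

For $\gamma_1=\gamma_2$, with $\bar\gamma=\gamma_1+\gamma_3$, the characteristic polynomials of Eqs.~(\ref{eq:amp}) and~(\ref{eq:phase}) are respectively
\begin{eqnarray}
&&(z+\gamma_1)\left[z^3+(\gamma_0+\bar\gamma)z^2+\sigma\gamma_0\bar\gamma z+4\gamma_0\gamma_1\gamma_3(\sigma-1)\right],\nonumber\\
&&z(z+\gamma_1)\left[z^2+(\gamma_0+\bar\gamma)z+\sigma\gamma_0\bar\gamma\right].
\end{eqnarray}
Because $\bar\gamma^2\geq4\gamma_1\gamma_3$, the Routh-Hurwitz conditions hold for every $\sigma>1$, and all fluctuations are damped apart from the diffusing phase. For other damping rates, the expressions below apply wherever this remains true.

\subsection{Zero-frequency noise}

We count photons in a window of duration $T$, and take $u_j=e^{im_j\phi_j}$, where $\phi_j$ is the canonical phase of the flat temporal mode filling that window. We choose $(m_1,m_2,m_3)=(2,1,1)$, so that the relevant phase is $\Phi=2\Theta_1+\Theta_2+\Theta_3$. The window is long compared with the relaxation times, but short compared with the phase diffusion time, which grows with the photon number.

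In this limit $V(Q)\simeq TS_Q$ and $1-\cV\simeq S_\Phi/(2T)$, where $S_Q$ and $S_\Phi$ are zero-frequency spectral densities. Eqs.~(\ref{eq:NPent}) and~(\ref{eq:NPsteer}) become bounds on $E=S_QS_\Phi$. Genuine tripartite entanglement is shown by $E<1$, and genuine tripartite steering by $E<1/4$. These have the form of the product criteria of Refs.~\cite{TehReid,TehSteer}, but here follow from inequalities which remain valid when the phase is random.

Conservation of $q$ gives $S_Q=0$ without loss. With loss only partition noise is present, so that
\begin{equation}
S_Q=\eta(1-\eta)(J_1+J_2+J_3)=2\eta(1-\eta)J_1.
\end{equation}

The variables $\psi_1$, $\psi_2$ and $\theta_0$ are damped, so their time derivatives carry no zero-frequency noise. At zero frequency we may therefore put $\dot\theta_0=0$ and $\dot\theta_3=\dot\theta_2=-\dot\theta_1=\Omega$. Eq.~(\ref{eq:phase}) then gives
\begin{eqnarray}
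&&\psi_1=2\xi_1+\Omega/\gamma_1,\qquad\psi_2=2\xi_2-\Omega/\gamma_2,\nonumber\\
&&3\theta_0=6\xi_0/\sigma-\nu(2\xi_3-\Omega/\gamma_3),\qquad
\Omega=2\left[(1-\kappa)\xi_3-\xi_1-\kappa\xi_2\right]/\tau,
\end{eqnarray}
where
\begin{equation}
\tau=\frac1{\gamma_1}-\frac\kappa{\gamma_2}+\frac{1-\kappa}{\gamma_3},\qquad
\nu=\frac{3(\sigma-1)(1-\kappa)}{\sigma(1+\kappa)}.
\end{equation}
We substitute these into $\Phi=2\psi_1+\psi_2+3\theta_0-2\xi_1-\xi_2-\xi_3$ and define $\Lambda=(2/\gamma_1-1/\gamma_2+\nu/\gamma_3)/\tau$. Without loss we find $S_\Phi=P/(4J_1)$, where
\begin{equation}
P=4(1-\Lambda)^2+\frac{(1-2\kappa\Lambda)^2}{\kappa}
+\frac{[1+2\nu-2(1-\kappa)\Lambda]^2}{1-\kappa}+\frac{36(\sigma-1)}{(1+\kappa)\sigma^2}.
\label{eq:P}
\end{equation}
Loss adds independent noise of density $(1-\eta)/(4\eta J_j)$ to each $\Theta_j$. With $P_0=4+1/[\kappa(1-\kappa)]$, the result is
\begin{equation}
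E=\tfrac12(1-\eta)\left[\eta P+(1-\eta)P_0\right].
\label{eq:E}
\end{equation}
Phase diffusion contributes only a finite amount to $P$, so that $E\to0$ as $\eta\to1$ wherever the oscillating solution is stable.

\subsection{Required efficiencies}

A simple case is $\gamma_1=\gamma_2=\gamma_3$ and $\chi_2=\chi_1/\sqrt2$, with $\gamma_0$ arbitrary. Here $\kappa=1/2$, $\nu=1-1/\sigma$ and $\Lambda=1+\nu$. This gives $P_0=8$ and $P=8(\sigma-1)(\sigma+2)/\sigma^2$, so that
\begin{equation}
E=4(1-\eta)\left(1+\eta\,\frac{\sigma-2}{\sigma^2}\right)\leq\tfrac12(1-\eta)(8+\eta),
\end{equation}
with equality at $\sigma=4$. For every $\sigma>1$, the bright beams thus show genuine tripartite entanglement when $\eta>(\sqrt{73}-7)/2\approx0.772$, and genuine tripartite steering when $\eta>(\sqrt{79}-7)/2\approx0.944$. Just above the critical region these requirements approach $\eta>1/2$ and $\eta>3/4$.

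We may also return to the point at which Ref.~\cite{PBO} registered no steady-state entanglement, namely $\gamma_0=\gamma_1=\gamma_3=1$, $\gamma_2=3$, $\chi_2=0.4\chi_1$ and $\sigma=1.5$. The characteristic polynomials there are approximately $z^4+6z^3+12.16z^2+11.16z+6$ and $z(z^3+6z^2+12.16z+9.17)$, and the Routh-Hurwitz test shows that all the nonzero roots are damped. With $\kappa=4/75$ we have $\nu\approx0.899$, $\Lambda\approx1.330$, $P\approx21.9$ and $P_0\approx23.8$. Eq.~(\ref{eq:E}) then gives $E\approx0.88$ at $\eta=0.92$ and $E\approx0.22$ at $\eta=0.98$. This does not conflict with the earlier calculation, which tested intracavity quadratures of fixed phase.

\section{Conclusion}

We have shown, without linearisation, that singly pumped intracavity downconversion and sum-frequency generation produces genuinely tripartite entangled beams in every steady state and at every nonzero efficiency. At sufficiently high efficiency the beams also exhibit genuine tripartite steering. These are statements about the standard four-mode Markovian model at zero temperature. They do not quantify the entanglement, and they apply to a real cavity provided that the window $\delta$ can be kept long compared with the round-trip time.

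For the oscillating regime, our linearised analysis gives the required efficiencies in closed form. It shows that phase diffusion need not be suppressed, because the entanglement can be detected using a photon-number difference and a combination of phases which are both insensitive to the diffusing phase. The free-running system is therefore a source of bright, genuinely tripartite entangled light of three colours.

\end{document}
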